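\documentclass[10pt,onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{definition}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{exam}{Example}[section]
\newenvironment{proof}{\begin{IEEEproof}}{\end{IEEEproof}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\snr}{\textnormal{SNR}}
\newcommand{\dout}{d_{\mathrm{out}}}
\newcommand{\norm}[1]{\left\| #1 \right\|}

\begin{document}

\title{The diversity-multiplexing trade-off of MIMO MAC when the codes are too short for the outage bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
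We study the Rayleigh fading multiple access channel (MAC) with $U$ users, $m$ antennas per user, $n$ receive antennas and code length $T$. Tse, Viswanath and Zheng proved that the optimal diversity-multiplexing trade-off (DMT) equals the outage bound if $T\geq Um+n-1$. The trade-off of codes that are too short to reach this bound has remained open.

We prove that the diversity of every code is at most $T(n-r_1-\cdots-r_U)$, where the $r_i$ are the multiplexing gains. We then show that the optimal DMT is exactly the minimum of this quantity and the outage bound, for every $T\geq 1$, in three cases: single antenna users with arbitrary rates, at most two receive antennas with arbitrary rates, and equal rates with $U\geq n-1$. In these cases the minimum delay needed for the outage bound is $\max\{m,Um-n+1\}$. For all other systems with equal rates we determine the DMT at every length $T\geq m$, apart from at most $2\lceil n/(U+1)\rceil-3$ values.

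The upper bound rests on a pigeonhole argument carried out on all scales at once. The matching codes are division algebra codes with independent random precoders.
\end{abstract}

\section{Introduction}

Suppose that $U$ users, each equipped with $m$ antennas, send packets of $T$ channel uses to a base station with $n$ antennas. The users do not cooperate, and each packet sees one realization of the fading. If the packets are long, the errors at high SNR come from outage, meaning that the channel cannot support the rates of some group of users. This leads to the DMT of Tse, Viswanath and Zheng \cite{TVZ}, which is reached by Gaussian random codes as soon as $T\geq Um+n-1$.

That length grows with the number of users, and an uplink with many users and short packets will not have it. In this paper we ask what the best trade-off is when $T$ is an arbitrary given number.

For one user, Elia \emph{et al.} \cite{EKPKL} showed that codes with non-vanishing determinant (NVD) reach the outage bound of Zheng and Tse \cite{ZT} whenever $T\geq m$. Tavildar and Viswanath \cite{TV} proved that such determinant conditions give optimality for all fading laws. For several users, design criteria were proposed in \cite{CGB} and algebraic codes in \cite{BB}. Lu \emph{et al.} \cite{LLVH} observed that the joint determinants of independent lattice codes have to decay. Explicit codes reaching the outage bound were nevertheless found in \cite{LHVL}, with length at least $Um$. Yona and Feder \cite{YF} proved upper bounds that can be below the outage bound, but these concern infinite constellations. To our knowledge the optimal DMT of power constrained MAC codes has not been determined in the range where it is smaller than the outage bound.

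Two things are needed to determine it. The first is a converse that depends on $T$. Pairwise error probabilities do not give one directly. A code has very many pairs, and they might all fail on the same small set of channels. We show that such a concentration is of no help, because it forces errors on a larger set of channels nearby. The stopping time argument that we use is the one behind Stein's reverse weak type inequality \cite{Stein}. The resulting bound is linear in the sum rate, in analogy with the straight line bound of \cite{SGB}.

The second is a code that handles all error events at once. Short Gaussian codes lose diversity when a single user is in error. NVD codes avoid this loss, but say nothing about joint errors. We multiply the NVD code of each user by its own random matrix. The joint differences then behave like those of a random code from which all blocks with small determinant have been removed. User specific matrices were used in \cite{BB} for obtaining full rank.

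\subsection{Multi-user codes and the optimal trade-off}\label{definitions}

The receiver observes
\begin{equation}\label{channel}
Y=\sqrt{\snr}\sum_{i=1}^U H_iX_i+W .
\end{equation}
The matrices $H_i\in M_{n\times m}(\C)$ and $W\in M_{n\times T}(\C)$ have independent $\mathcal{CN}(0,1)$ entries, and only the receiver knows the $H_i$. User $i$ picks $X_i$ uniformly from a code $C_i\subset M_{m\times T}(\C)$ whose average energy is at most $mT$. The users pick independently. We denote by $P_e$ the probability that at least one message is decoded wrongly. The norm $\norm{\cdot}$ is the Frobenius norm. As in \cite{ZT}, the symbols $\doteq$ and $\dot\leq$ compare exponents of $\snr$.

A scheme is a family of codes indexed by $\snr$. It has multiplexing gains $\rr=(r_1,\dots,r_U)$ if $|C_i|\doteq\snr^{Tr_i}$. We write $r_\I=\sum_{i\in\I}r_i$ and $r_\Sigma=r_1+\cdots+r_U$. Throughout the paper $0<r_i<m$ and $r_\Sigma<n$. Larger rates have diversity zero.

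\begin{definition}
The optimal DMT $d_T(\rr)$ is the supremum of $\liminf(-\log P_e/\log\snr)$ over all schemes of length $T$ with multiplexing gains $\rr$.
\end{definition}

Let $d^*_{N,n}$ be the convex piecewise linear function on $[0,\min\{N,n\}]$ that has the value $(N-k)(n-k)$ at each integer $k$. The outage bound is
$$
\dout(\rr)=\min_{\emptyset\neq\I\subseteq\{1,\dots,U\}} d^*_{|\I|m,n}(r_\I).
$$
It was proved in \cite{TVZ} that $d_T(\rr)\leq\dout(\rr)$ for every $T$, with equality if $T\geq Um+n-1$.

\begin{definition}
For $u\geq1$ let
$$
T_u=um-n+2\left\lceil \frac{n}{u+1}\right\rceil-1 .
$$
A length $T$ is \emph{$u$-exceptional} if $T\geq m$ and $um-n+1<T<T_u$.
\end{definition}

\begin{thm}\label{main}
For all $U,m,n,T$ and $\rr$ we have
\begin{equation}\label{formula}
d_T(\rr)\leq\min\{\dout(\rr),\ T(n-r_\Sigma)\}.
\end{equation}
Equality holds in each of the following situations.
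\begin{enumerate}[(A)]
\item The rates are arbitrary. Either $T\leq m-n+1$, or $T\geq m$ and $T$ is not $u$-exceptional for any $u\leq U$.
\item The rates are equal. Either $T\leq Um-n+1$, or $T\geq\max\{m,T_U\}$.
\end{enumerate}
\end{thm}

In many systems these situations cover every length.

\begin{corollary}\label{complete}
Suppose that $m=1$, or that $n\leq2$, or that the rates are equal and $U\geq n-1$. Then
$$
d_T(\rr)=\min\{\dout(\rr),\ T(n-r_\Sigma)\}\qquad\text{for every }T\geq1 .
$$
In each case $d_T=\dout$ holds for all the rates in question if and only if $T\geq\max\{m,Um-n+1\}$.
\end{corollary}

The theorem does not settle all systems. Outside (A) and (B) we obtain upper and lower bounds that need not agree.

\begin{exam}
Take eight single antenna users with a common gain $r$, and four receive antennas. The outage bound is $\min\{4(1-r),5(4-8r)\}$, and \cite{TVZ} reaches it with $T=11$. By Corollary \ref{complete},
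$$
d_T=\min\{4(1-r),\ \min\{T,5\}(4-8r)\}.
$$
The outage bound therefore needs exactly five channel uses. With $T=2$ each user can be as reliable as if it were alone precisely when $r\leq1/3$. With long codes this is possible up to $r=4/9$.
\end{exam}

\section{Upper bounds for the diversity of short codes}

For the converse we may let the users cooperate. We therefore consider in this section one transmitter with $N=Um$ antennas and an $n\times N$ channel matrix $H$.

\subsection{The pigeonhole principle on all scales}

Let $y_1,\dots,y_M$ be points of $\R^D$, not necessarily distinct, and let $\eta>0$. An index $x$ is \emph{isolated} if $\norm{y_x-y_{x'}}>\eta$ for all $x'\neq x$. Otherwise it is \emph{confusable}. It is \emph{crowded} if, for some $\varrho\geq\eta$, the closed ball with center $y_x$ and radius $\varrho$ contains $y_{x'}$ for at least $2(7\varrho/\eta)^D$ indices $x'$.

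A crowded index may well be isolated, but on average it is not.

\begin{lemma}\label{crowded}
The number of indices that are crowded or confusable is at most twice the number of confusable indices.
\end{lemma}
\begin{proof}
Choose one ball as above for each crowded index. By the finite Vitali lemma there are disjoint balls among them, with radii $\varrho_j$, whose concentric triples cover all the chosen balls. Put $v_j=(7\varrho_j/\eta)^D$. Balls of radius $\eta/2$ around isolated points are disjoint. Comparing volumes, the $j$th triple contains at most $((6\varrho_j+\eta)/\eta)^D\leq v_j$ isolated points.

It follows that at most $\sum v_j$ indices are both crowded and isolated. The $j$th ball itself contains at least $2v_j$ indices, and so at least $v_j$ confusable ones. As the balls are disjoint, there are at least $\sum v_j$ confusable indices.
\end{proof}

Next let $Q_0\subset\R^D$ be a half-open cube. We bisect it repeatedly until the side length is $\delta$, and call all the cubes so obtained, including $Q_0$, dyadic. Let $P$ be a finite multiset in $Q_0$ and let $A\geq1$. A dyadic cube of side $\ell$ is \emph{heavy} if it contains at least $A(\ell/\delta)^D$ points of $P$.

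\begin{lemma}\label{cubes}
Let $\Omega$ be the union of all heavy cubes and of all dyadic cubes of side $\delta$ that meet $P$. Then
$$
\mathrm{vol}(\Omega)\geq\min\left\{\mathrm{vol}(Q_0),\ \frac{|P|\,\delta^D}{2^DA}\right\}.
$$
\end{lemma}
\begin{proof}
If $Q_0$ is heavy there is nothing to prove. Otherwise $\Omega$ is a disjoint union of maximal heavy cubes and of cubes of side $\delta$ that are not heavy. The parent of a maximal heavy cube is not heavy. Hence each cube $Q$ in this union contains at most $2^DA\,\mathrm{vol}(Q)/\delta^D$ points of $P$. Since $P\subset\Omega$, summing over $Q$ gives the claim.
\end{proof}

\subsection{The straight line bound}

\begin{thm}\label{line}
Let $N>T$. There is a constant $c=c(N,n,T)>0$ with the following property. Let $X_1,\dots,X_M\in M_{N\times T}(\C)$, where $M\geq4$, be equally likely codewords with average energy at most $NT$. Then for every decoder and every $\snr\geq1$ the error probability in the $n\times N$ Rayleigh channel satisfies
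$$
P_e\geq c\min\{1,\ M\,\snr^{-nT}\}.
$$
\end{thm}

The proof is in the Appendix. Its idea can be seen in the smallest case.

\begin{exam}
Let $N=2$ and $n=T=1$. Write $H=(G,F)$ and keep $F$ fixed. If two codewords differ by $(a,b)^\top$ with $|b|\leq|a|$, they become indistinguishable at the point $G=-Fb/a$. In this way a typical codeword $x$ marks about $M$ points in a bounded part of the plane.

If the marked points are $\snr^{-1/2}$-separated, then $x$ is confusable on an area of order $M/\snr$, as claimed. If not, the points gather in heavy squares. For every $G$ in a heavy square, many codewords are received close to $x$, so that $x$ is crowded. By Lemma \ref{cubes} the area is again of the right order. By Lemma \ref{crowded} a crowded codeword counts, on average, as much as a confusable one.
\end{exam}

\begin{corollary}\label{converse}
Inequality \eqref{formula} holds for all parameters.
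\end{corollary}
\begin{proof}
If $Um>T$, apply Theorem \ref{line} to the $M\doteq\snr^{Tr_\Sigma}$ stacked codewords. If $Um\leq T$, then $\dout(\rr)\leq d^*_{Um,n}(r_\Sigma)\leq Um(n-r_\Sigma)\leq T(n-r_\Sigma)$, and the outage bound suffices.
\end{proof}

\section{Constructions}\label{construction}

Let $p=\min\{m,T\}$ and $q=\max\{m,T\}$. For an $m\times T$ matrix $X$ let $\Pi(X)$ be the product of its $p$ singular values. From now on $c$ and $K$ denote positive constants that depend only on $U,m,n,T$ and may change from line to line.

\subsection{The single user codes}

We use the following result of \cite{EKPKL}, which comes from cyclic division algebras over $\Q(i)$. For every $q$ there is a $2q^2$-dimensional lattice $\Lambda\subset M_{q\times q}(\C)$ such that $|\det X|\geq1$ for all nonzero $X\in\Lambda$. We fix one such lattice and pass to rectangular codes by deleting rows, as in \cite{EKPKL}, or by deleting columns.

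\begin{lemma}\label{base}
For every $r>0$ there are codes $C\subset M_{m\times T}(\C)$ of size $M\doteq\snr^{Tr}$, whose codewords have norm at most $1/2$, such that
\begin{equation}\label{nvd}
\Pi(X-X')^{2q}\geq c/M\qquad\text{for all distinct }X,X'\in C .
\end{equation}
\end{lemma}
\begin{proof}
Let $R^{2q^2}=\snr^{Tr}$. Take the points of $\Lambda$ of norm at most $R$ and divide them by $2R$. Their number $M$ is of order $R^{2q^2}$. A nonzero difference has norm at most $1$ and determinant at least $(2R)^{-q}$ in absolute value. Keep only the first $m$ rows if $m\leq T$, and only the first $T$ columns if $T<m$. The deleted rows or columns have norm at most $1$. By the Hadamard--Fischer inequality the remaining part $\Delta$ of a difference satisfies $\Pi(\Delta)\geq(2R)^{-q}$. In particular the codewords stay distinct, and \eqref{nvd} follows.
\end{proof}

\subsection{Precoding}

Let $B$ be uniformly distributed in the ball $\{B\in M_{q\times q}(\C):\norm{B-I}\leq1/2\}$. We put $X^B=XB$ if $T\geq m$, and $X^B=BX$ if $T<m$. The singular values of $B$ lie in $[1/2,3/2]$, so the precoded code obeys the energy constraint.

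The next lemma says that after precoding the differences of a code are dominated by Lebesgue measure, restricted to the set that the determinant condition allows.

\begin{lemma}\label{smoothing}
Let $C$ be as in Lemma \ref{base}. For every $X\in C$ and every measurable $\phi\geq0$,
$$
\mathbb{E}_B\sum_{X'\in C\setminus\{X\}}\phi\big((X'-X)^B\big)\leq KM\int_{\mathcal D(M)}\phi(Z)\,dZ ,
$$
where $\mathcal D(M)=\{Z\in M_{m\times T}(\C):\norm{Z}\leq2,\ \Pi(Z)^{2q}\geq c/M\}$.
\end{lemma}
\begin{proof}
By transposition we may suppose that $T\geq m$, so that $q=T$. Let $\Delta=X'-X$. Write $\Delta=S\Theta$, where $S$ is $m\times m$, $|\det S|=\Pi(\Delta)$, and $\Theta$ has orthonormal rows. The density of $\Theta B$ is at most $K$. Hence the density of $\Delta B$ is at most $K\Pi(\Delta)^{-2T}$.

If $Z=\Delta B$, then $\Pi(Z)$ and $\Pi(\Delta)$ agree up to a constant factor, and so $Z\in\mathcal D(M)$. Fix such a $Z$. It remains to show that at most $KM\,\Pi(Z)^{2T}$ codewords $X'$ satisfy $X'-X=ZB^{-1}$ for some $B$ in the ball.

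Factor $Z=S_Z\Theta_Z$ as above. Each of these codewords has the form $X'=X+S_ZE$, with $E\in M_{m\times T}(\C)$ and $\norm{E}\leq2\sqrt m$. For two of them \eqref{nvd} gives
$$
c/M\leq\Pi(Z)^{2T}\,\Pi(E-E')^{2T}\leq\Pi(Z)^{2T}\norm{E-E'}^{2mT}.
$$
The matrices $E$ are therefore $\tau$-separated, where $\tau^{2mT}=c/(M\Pi(Z)^{2T})$. We have $\tau\leq K$ because $Z\in\mathcal D(M)$. As the matrices lie in a bounded subset of a space of real dimension $2mT$, there are at most $K\tau^{-2mT}$ of them.
\end{proof}

\begin{definition}[MAC code]
User $i$ takes a code from Lemma \ref{base} with $r=r_i$ and precodes it with a matrix $B_i$. The matrices $B_1,\dots,B_U$ are drawn independently, and are then fixed and known to the receiver.
\end{definition}

\section{Lower bounds for the DMT}\label{analysis}

\subsection{Some preliminaries}

Let $\E_\I$ be the event that some tuple of messages, which differs from the transmitted tuple exactly in the users of $\I$, is at least as likely as the transmitted one. The maximum-likelihood decoder can err only on the union of these events. For a fixed $\I$ we write
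$$
u=|\I|,\qquad N=um,\qquad t=r_\I/u .
$$
Let $f_N$ be the convex piecewise linear function on $[0,\min\{N,T\}]$ whose values at the integers are
$$
f_N(a)=na+(N-a)(T-a).
$$
One may think of $a$ as the rank of a joint difference. The first term is then its pairwise diversity, and the second is the codimension of the matrices of that rank.

\begin{proposition}\label{exponents}
Averaged over the precoders, $\Pr\{\E_\I\}\ \dot\leq\ \snr^{-\max\{e_1,e_2\}}$, where
\begin{align*}
e_1&=\min\{d^*_{N,n}(s)+T(s-ut)\ :\ ut\leq s\leq\min\{N,n\}\},\\
e_2&=\min\{f_N(a)-Tut\ :\ p(1-t/m)\leq a\leq\min\{N,T\}\}.
\end{align*}
\end{proposition}

The proof is in the Appendix. The number $e_1$ is the Gaussian random coding exponent of \cite{ZT}. The gain from the determinant condition is the lower limit for $a$ in $e_2$.

For each $\snr$, some choice of the precoders does at least as well as the average of $\sum_\I\Pr\{\E_\I\}$. To prove equality in \eqref{formula} it is therefore enough to show, for every $\I$, that
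\begin{equation}\label{goal}
\max\{e_1,e_2\}\geq\min\{d^*_{m,n}(t),\ d^*_{N,n}(ut),\ T(n-r_\Sigma)\}.
\end{equation}
Indeed, some user in $\I$ has $r_i\geq t$, and so $d^*_{m,n}(t)\geq\dout(\rr)$.

We need three elementary lemmas. We shall use the identity
\begin{equation}\label{chord}
d^*_{m,n}(\tau)=(m-\tau)(n-\tau)+\theta(1-\theta),
\end{equation}
where $\theta$ is the fractional part of $\tau$. The first lemma is a special case of the comparison made in \cite{TVZ}.

\begin{lemma}\label{right}
If $k$ is an integer and $0\leq k\leq\min\{N,un/(u+1)\}$, then $d^*_{N,n}(k)\geq d^*_{m,n}(k/u)$.
\end{lemma}
\begin{proof}
Let $\tau=k/u$. By \eqref{chord} the difference of the two sides is
$$
(u-1)(m-\tau)(n-(u+1)\tau)-\theta(1-\theta).
$$
This is nonnegative if $\theta=0$. Otherwise both $m-\tau$ and $n-(u+1)\tau=n-k-\tau$ are at least $1-\theta$. Moreover $\theta\leq(u-1)/u$, which gives $(u-1)(1-\theta)\geq\theta$.
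\end{proof}

\begin{lemma}\label{left}
Let $T\geq m$ and $0\leq a\leq\min\{N,T\}$. If $\tau_0=(m-a)^+\leq n$, then $f_N(a)-Tu\tau_0\geq d^*_{m,n}(\tau_0)$.
\end{lemma}
\begin{proof}
If $a\geq m$, then $f_N(a)\geq na\geq nm$. For an integer $a\leq m$ we have
$$
f_N(a)-Tu(m-a)=a\big(n+a-N+(u-1)T\big)\geq a(n-m+a)=d^*_{m,n}(m-a),
$$
because $(u-1)T\geq N-m$. Both sides are linear between consecutive integers.
\end{proof}

\begin{lemma}\label{exceptional}
Let $g=\lceil n/(u+1)\rceil$. If some length is $u$-exceptional, then $u\geq2$ and $2\leq g\leq m$.
\end{lemma}
\begin{proof}
The inequality $um-n+1<T_u$ gives $g\geq2$. From $n\geq(u+1)(g-1)+1$ we get $T_u\leq um-(u-1)(g-1)$. Together with $m<T_u$ this gives $(u-1)(m-g+1)>0$.
\end{proof}

\subsection{Lower bounds on $d_T(\rr)$}

We first treat the error events for which $T$ is not exceptional.

\begin{proposition}\label{regular}
Inequality \eqref{goal} holds if $T\leq N-n+1$. It also holds if $T\geq\max\{m,T_u\}$.
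\end{proposition}
\begin{proof}
Let $F$ be the piecewise linear function with the values $F(k)=(N-k)(n-k)+Tk$ at the integers. It is convex, since
\begin{equation}\label{increment}
F(k+1)-F(k)=T-(N+n-2k-1).
\end{equation}
We have $F(s)=d^*_{N,n}(s)+Ts$ and $f_N(a)=F(N-a)$ on the domains of $d^*_{N,n}$ and $f_N$.

If $T\leq N-n+1$, then $n\leq N$ and $F$ is non-increasing on $[0,n]$. Hence $e_1=T(n-ut)\geq T(n-r_\Sigma)$.

Suppose now only that $T\geq\max\{m,N-n+1\}$. Let $k_0$ be the smallest integer that minimizes $F$ on $[0,N]$, and let $a_0=N-k_0$. By \eqref{increment} we have $N-T\leq k_0\leq n-1$. Thus $a_0$ lies in the domain of $f_N$ and minimizes it. There are three cases.
\begin{enumerate}[(i)]
\item If $ut\geq k_0$, then $e_1=d^*_{N,n}(ut)$, and \eqref{goal} holds.
\item If $ut<k_0$ and $t\leq m-a_0$, then the minimum in $e_2$ is attained at $a=m-t$. Lemma \ref{left} gives $e_2\geq d^*_{m,n}(t)$, and \eqref{goal} holds.
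\item If $ut<k_0$ and $t>m-a_0$, put $\lambda(\tau)=f_N(a_0)-Tu\tau$ and $\tau_0=(m-a_0)^+$. Then $\tau_0\leq t$ and $e_2\geq\lambda(t)$. Lemma \ref{left} gives
\begin{equation}\label{leftend}
\lambda(\tau_0)\geq d^*_{m,n}(\tau_0).
\end{equation}
\end{enumerate}

To finish case (iii) we use the hypothesis $T\geq T_u$. With $g=\lceil n/(u+1)\rceil$ it says that the increment \eqref{increment} is nonnegative at $k=n-g$. Hence $k_0\leq n-g\leq un/(u+1)$. By Lemma \ref{right},
$$
\lambda(k_0/u)=d^*_{N,n}(k_0)\geq d^*_{m,n}(k_0/u).
$$
The linear function $\lambda$ is now above the convex function $d^*_{m,n}$ at both ends of $[\tau_0,k_0/u]$. This interval contains $t$, and so $e_2\geq d^*_{m,n}(t)$.
\end{proof}

When the rates are equal, the remaining error events can be compared with the event in which all users fail. The comparison uses two identities. The first holds on the domain of $f_N$ and the second at the integers:
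\begin{align}
f_N(a)-Tut&=f_{Um}(a)-TUt+(U-u)\big(Tt-m(T-a)\big),\label{compare}\\
f_{Um}(a)-Tn&=(T-a)(Um-n-a).\label{full}
\end{align}

\begin{proposition}\label{equal}
Suppose that all the rates equal $t$. Inequality \eqref{goal} holds in each of the following cases.
\begin{enumerate}[(a)]
\item $T<m$ and $T\leq Um-n+1$.
\item $u<U$ and $T$ is $u$-exceptional.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Here $p=T$, and so the condition on $a$ in $e_2$ says that $m(T-a)\leq Tt$. The right side of \eqref{full} is nonnegative at all integers $0\leq a\leq T$. Hence $f_{Um}\geq Tn$ on $[0,T]$, and \eqref{compare} gives $e_2\geq T(n-Ut)$.

(b) Cases (i) and (ii) in the proof of Proposition \ref{regular} apply as they stand, so only (iii) remains. Let $g=\lceil n/(u+1)\rceil$. By Lemma \ref{exceptional} we have $u\geq2$ and $g\leq m$. Let $b$ be the integer with
$$
N-n+2b-1\leq T\leq N-n+2b .
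$$
As $T$ is exceptional, $1\leq b\leq g-1$. By \eqref{increment} the smallest integer minimizer of $F$ is $n-b$. It lies in $[0,N]$, because $n-b\geq1$ and $N-n+b\geq T-b\geq m-g+1\geq1$. Thus
$$
k_0=n-b,\qquad a_0=N-n+b\geq1,\qquad v:=T-a_0\in\{b-1,b\}.
$$
Put $t_1=mv/T$.

Suppose first that $t\geq t_1$. We have $Um-n-a_0=(U-u)m-b\geq0$. By \eqref{compare} and \eqref{full},
$$
\lambda(t)\geq f_{Um}(a_0)-TUt\geq T(n-Ut),
$$
and \eqref{goal} follows.

Suppose then that $\tau_0\leq t<t_1$. By \eqref{leftend} and convexity it is enough to show that $\lambda(t_1)\geq d^*_{m,n}(t_1)$. A direct computation gives $\lambda(t_1)=a_0(n-v)$. Let $\xi=v-t_1=v(T-m)/T\geq0$. Since $v$ is an integer, the term $\theta(1-\theta)$ in \eqref{chord} is at most $\xi$. Also $m-t_1=ma_0/T\leq a_0$. Therefore
$$
d^*_{m,n}(t_1)\leq\frac{ma_0}{T}(n-v)+\xi(a_0+1),
$$
and so
$$
\lambda(t_1)-d^*_{m,n}(t_1)\geq\frac{T-m}{T}\big(a_0(n-v)-v(a_0+1)\big).
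$$
Finally $v\leq g-1<n/(u+1)\leq n/3$. Hence $a_0(n-v)\geq2a_0v\geq v(a_0+1)$, as required.
\end{proof}

\begin{IEEEproof}[Proof of Theorem \ref{main}]
The upper bound is Corollary \ref{converse}. In situation (A), Proposition \ref{regular} gives \eqref{goal} for every $\I$. In situation (B) with $T<m$ we have $T\leq Um-n+1$, and Proposition \ref{equal}(a) applies to every $\I$. In situation (B) with $T\geq m$, the length $T$ is not $U$-exceptional. Each $\I$ is then covered either by Proposition \ref{regular} or by Proposition \ref{equal}(b).
\end{IEEEproof}

\subsection{All lengths, and the minimum delay}

\begin{IEEEproof}[Proof of Corollary \ref{complete}]
If $m=1$ or $n\leq2$, Lemma \ref{exceptional} shows that no length is exceptional. Moreover each $T<m$ satisfies $T\leq m-n+1$. So (A) holds for every $T$. If $U\geq n-1$, then $T_U=Um-n+1\geq m-1$, and (B) holds for every $T$. This proves the formula.

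Let $T\geq\max\{m,Um-n+1\}$ and $t=r_\Sigma/U$. We claim that $\dout(\rr)\leq T(n-Ut)$. If $m=1$ and $U\leq n$, this follows from $\dout(\rr)\leq n(1-t)$. In all the other cases $U\geq n-1$ and $n\leq Um$. If $Ut\geq n-1$, then
$$
\dout(\rr)\leq d^*_{Um,n}(Ut)=(Um-n+1)(n-Ut).
$$
If $Ut\leq n-1$, we use $\dout(\rr)\leq d^*_{m,n}(t)$. The line $T(n-Ut)$ is above $d^*_{m,n}(t)$ at $t=0$, because $T\geq m$. It is above it at $t=(n-1)/U$ by Lemma \ref{right}, because $T\geq d^*_{Um,n}(n-1)$. The claim follows by convexity.

For the other direction consider equal rates. If $T<m$, then $\dout\to mn>Tn$ as the rates tend to zero. If $T<Um-n+1$, then $n<Um$. As $r_\Sigma\to n$, the terms of $\dout$ with $|\I|<U$ stay bounded away from zero. Hence for $r_\Sigma$ close to $n$ we have $\dout=(Um-n+1)(n-r_\Sigma)>T(n-r_\Sigma)$. In both cases $d_T\neq\dout$.
\end{IEEEproof}

\section{Appendix}

Here we give the two postponed proofs.

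\begin{IEEEproof}[Proof of Theorem \ref{line}]
In this proof the constants depend only on $N$, $n$ and $T$. Let $R=\sqrt{2NT}$, and let $\mathcal X$ be the set of messages $x$ with $\norm{X_x}\leq R$. By Markov's inequality its size $M'$ is at least $M/2\geq2$.

\emph{Step 1: a common slice of channels.} Consider an ordered pair of distinct messages $x,x'\in\mathcal X$, and let $\Delta=X_x-X_{x'}$. Among the sets of $\mathrm{rank}(\Delta)$ rows of $\Delta$, choose one that spans the largest volume. By Cramer's rule every row is a combination of the chosen rows with coefficients of modulus at most $1$. Enlarge the chosen set to a set $J$ of $T$ rows. Then
$$
\Delta_{J^c}=L\,\Delta_J ,
$$
where the entries of the matrix $L=L(x,x')$ have modulus at most $1$.

Some set $J$ is obtained for at least $M'(M'-1)/\binom NT$ pairs. We fix this $J$ and call these pairs good. Let $p_x\leq M'$ be the number of good pairs with first member $x$.

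Split $H$ into the $n\times T$ matrix $G$, formed by the columns in $J$, and the remaining part $F$. Fix an $F$ whose entries have modulus at most $1$. For a good pair,
\begin{equation}\label{zero}
H(X_x-X_{x'})=\big(G-z(x,x')\big)\Delta_J,\qquad z(x,x')=-F\,L(x,x').
\end{equation}
Identify $M_{n\times T}(\C)$ with $\R^D$, where $D=2nT$. All the points $z(x,x')$ lie in $Q_0=[-N,N)^D$.

\emph{Step 2: many messages are confusable.} Bisect $Q_0$ down to the side length $\delta$ that satisfies $\snr^{-1/2}<\delta\leq2\,\snr^{-1/2}$. Put $\eta=2R\sqrt D\,\delta$ and $A=2\cdot7^D$. For each $x\in\mathcal X$ apply Lemma \ref{cubes} to the multiset of its $p_x$ points $z(x,x')$. This gives a set $\Omega_x\subset Q_0$ with
$$
\mathrm{vol}(\Omega_x)\geq c\min\{1,p_x\delta^D\}\geq c\,\frac{p_x}{M'}\min\{1,M'\delta^D\}.
$$

For $G\in Q_0$ consider the points $y_x=HX_x\in\R^D$, where $x\in\mathcal X$. Let $\nu(H)$ be the number of confusable indices among them. If $G$ and $z(x,x')$ lie in the same dyadic cube of side $\ell$, then \eqref{zero} gives
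$$
\norm{y_x-y_{x'}}\leq2R\sqrt D\,\ell=(\ell/\delta)\,\eta .
$$
Now let $G\in\Omega_x$. If $G$ lies in a cube of side $\delta$ that contains a point $z(x,x')$, then $x$ is confusable. If $G$ lies in a heavy cube of side $\ell$, then $x$ is crowded, with $\varrho=(\ell/\delta)\eta$. By Lemma \ref{crowded}, each $G$ therefore belongs to at most $2\nu(H)$ of the sets $\Omega_x$. Integrating over $G$, we get
\begin{equation}\label{many}
\int_{Q_0}\nu(H)\,dG\geq\frac12\sum_{x\in\mathcal X}\mathrm{vol}(\Omega_x)\geq cM\min\{1,M\,\snr^{-nT}\}.
\end{equation}

\emph{Step 3: confusable messages cause errors.} We may assume that the decoder is deterministic. Fix $H$, and join two messages of $\mathcal X$ by an edge if $\norm{y_x-y_{x'}}\leq\eta$. A minimal set of edges covering the confusable messages splits them into disjoint stars, each with at least two vertices.

Consider a star with $s$ vertices and center $x_0$. We have $\sqrt{\snr}\,\eta\leq4R\sqrt D$. Hence, on the unit ball around $\sqrt{\snr}\,y_{x_0}$, the density of the received matrix is at least $c$ under each of these $s$ messages. Every point of the ball is decoded wrongly for at least $s-1\geq s/2$ of them. The sum of their conditional error probabilities is thus at least $cs$. Summing over the stars gives
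$$
\Pr\{\text{error}\mid H\}\geq c\,\nu(H)/M .
$$
The density of $H$ is bounded from below on the set where $G\in Q_0$ and the entries of $F$ have modulus at most $1$. Integrating \eqref{many} over $F$ completes the proof.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition \ref{exponents}]
Let $H$ be the $n\times N$ channel matrix of the users in $\I$. Let $M_i$ be the size of the $i$th code, and put $M_\I=\prod_{i\in\I}M_i\doteq\snr^{Tut}$. Given $H$, a competitor with stacked difference $Z$ is at least as likely as the transmitted tuple with probability at most $\exp(-\snr\norm{HZ}^2/4)$. The precoders are independent of each other and of $H$, so we can apply Lemma \ref{smoothing} to one user at a time. With $\mathcal D=\prod_{i\in\I}\mathcal D(M_i)\subset M_{N\times T}(\C)$ this gives
\begin{equation}\label{master}
\Pr\{\E_\I\mid H\}\leq\min\Big\{1,\ KM_\I\int_{\mathcal D}e^{-\snr\norm{HZ}^2/4}\,dZ\Big\}.
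\end{equation}

\emph{The exponent $e_1$.} The set $\mathcal D$ is bounded, so its indicator function is at most $Ke^{-\norm{Z}^2}$. The integral in \eqref{master} is therefore at most $K\Gamma^{-T}$, where $\Gamma=\det(I+\frac{\snr}4HH^\dagger)$. By the outage formula of \cite{ZT},
$$
\Pr\{\Gamma\leq\snr^s\}\doteq\snr^{-d^*_{N,n}(s)}\qquad\text{for }0<s\leq\min\{N,n\}.
$$
The event $\Gamma\leq\snr^{ut}$ contributes the exponent $d^*_{N,n}(ut)$. The event $\Gamma\geq\snr^{\min\{N,n\}}$ contributes at least the exponent $T(\min\{N,n\}-ut)$. Cutting the range between these into short intervals of $s$, we obtain $\Pr\{\E_\I\}\ \dot\leq\ \snr^{-e_1}$.

\emph{The exponent $e_2$.} Drop the minimum in \eqref{master} and average over $H$. This gives
$$
\Pr\{\E_\I\}\leq KM_\I\int_{\mathcal D}\det\Big(I+\frac{\snr}4ZZ^\dagger\Big)^{-n}dZ .
$$
Let $\kappa=\min\{N,T\}$, and let $\mu_1\geq\dots\geq\mu_\kappa$ be the squared singular values of $Z$. Under Lebesgue measure their density is a constant multiple of $\prod_j\mu_j^{|N-T|}\prod_{i<j}(\mu_i-\mu_j)^2$, which is at most $\prod_j\mu_j^{N+T-2j}$.

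The $j$th singular value of $Z$ is at least the $j$th singular value of each of its blocks. Some user in $\I$ has $r_i\leq t$. Hence on $\mathcal D$ we have
$$
\mu_1\cdots\mu_p\ \dot\geq\ \snr^{-Tt/q}=\snr^{-pt/m}.
$$
Divide the range of each $\mu_j$ into the interval $[0,\snr^{-1}]$ and $O(\log\snr)$ dyadic intervals. Write the upper endpoint of an interval as $\snr^{\gamma_j-1}$. Up to errors that tend to zero, every box of intervals that is met by $\mathcal D$ satisfies
$$
0\leq\gamma_j\leq1,\qquad a:=\sum_{j=1}^\kappa\gamma_j\geq p(1-t/m).
$$
Such a box contributes to the integral a term whose exponent is at least
$$
\sum_{j=1}^\kappa\big((N+T-2j+1)(1-\gamma_j)+n\gamma_j\big)=NT+\sum_{j=1}^\kappa(n-N-T+2j-1)\gamma_j .
$$
The coefficients of the $\gamma_j$ increase with $j$. For a given $a$ the right side is therefore smallest when $\gamma=(1,\dots,1,a-\lfloor a\rfloor,0,\dots,0)$, and its value is then $f_N(a)$. The number of boxes is a power of $\log\snr$. We conclude that $\Pr\{\E_\I\}\ \dot\leq\ \snr^{-e_2}$.
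\end{IEEEproof}

\section{Conclusion}

For single antenna users, for receivers with at most two antennas, and for symmetric systems with $U\geq n-1$, the optimal DMT is now known at every code length. The only effect of a short code in these systems is that the outage curve is cut by the line $T(n-r_\Sigma)$.

Two tools in the proof may be of use in other multi-user problems.
\begin{itemize}
\item The pigeonhole principle on all scales (Lemmas \ref{crowded} and \ref{cubes}). It turns a count of pairs into a lower bound for the error probability without any independence between the pairs.
\item The smoothing of NVD codes by precoding (Lemma \ref{smoothing}). It keeps the determinant bound of each user and gives the joint differences the statistics of a random code.
\end{itemize}

We have not determined the DMT at the exceptional lengths, nor for $T<m$ outside the ranges in Theorem \ref{main}. The smallest exceptional case is $U=m=T=2$ and $n=4$. There the exponent $e_2$ is governed by differences of deficient rank, and a matching converse would have to count such differences.

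\end{document}
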